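# Stable breakdown of the thermodynamic limit in quantum dimer models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of a quantum dimer model on a diamond-shaped domain can split into macroscopic regions in different phases. This effect was known only at Rokhsar–Kivelson (RK) points, where the ground state reduces to a classical ensemble. We prove that it needs no fine-tuning. For the square-lattice model on the Aztec diamond at every $V<J$, and for the square-octagon model on the fortress in the corresponding range of couplings, every ground state has four exactly frozen corners of linear size. On square domains the same Hamiltonians have a uniform negative energy density. When flippable squares are strongly favored, we locate the regions of the fortress and show that they survive every small finite-range perturbation that respects the dimer constraint. On an open set of interactions, the center is in the same gapped phase as the square domain. This phase can be a plaquette phase or a $\mathbb Z_2$ spin liquid. Finally, the phase separation disappears for $V>J$, and it also disappears for $V<J$ if the dimer constraint is imposed by a fixed finite penalty.

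## I. Introduction

Statistical mechanics normally treats the shape of a large sample as irrelevant to its bulk. Shah, Shou, Shuler, and Galitski [1] showed that quantum dimer models can violate this rule. At the RK point [2], where the plaquette potential $V$ equals the ring exchange $J$, the ground state is the equal superposition of all dimer coverings. It therefore inherits the arctic phenomena of random tilings [3–5]. On the Aztec diamond and the square-octagon fortress the corners are frozen, while square domains of the same lattices are homogeneous.

The RK point is fine-tuned, and Ref. [1] left three questions open. Is phase separation on the Aztec diamond confined to that point? Is it stable on the fortress, as the authors expected? Can it occur over an extended range of couplings with a quantum spin liquid in one of the regions?

Later work does not settle these questions. Weighted RK Hamiltonians [6] transfer more classical limit shapes to quantum models, but again at fine-tuned couplings. Xu [7] proved stability of the triangular-lattice liquid on tori, where there is no height function and no boundary. Rigorous results on freezing beyond free fermions concern classical models [8–10]. Moreover, a bipartite RK point is multicritical, with all tilts of the height function degenerate [11], so one cannot simply perturb around it.

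In this work we answer all three questions, with the following results.

1. The corners are exactly frozen for **every** $V<J$ on the Aztec diamond, and whenever $V_4\le J_4$ and $V_8<J_8$ on the fortress (Theorem 1). These ranges extend all the way to the RK point.
2. When flippable squares are strongly favored, the fortress divides into a central diamond and four frozen triangles, with the center and the corners each covering nearly half of its area. This is stable under arbitrary small local perturbations that preserve the constraint (Theorem 2).
3. On open sets of interactions, the center has the same local state as the square domain. This state is gapped, and it can have $\mathbb Z_2$ topological order (Theorem 3).

We also identify two limits of the effect (Proposition 4). Couplings with $V>J$ destroy the central phase, and a finite constraint penalty destroys the frozen corners.

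The proofs do not use an explicit ground state. We cut the unknown ground state along a level line of the height function, rearrange the pieces, and compare energies. Following the outermost line is in the spirit of the classical tangent method [8,12], and erasing contours goes back to Peierls. The central diamond in our second result is the classical antiferroelectric pattern of the six-vertex model with domain-wall boundaries [13].

Section II sets up the height function and two operator estimates. Section III proves Theorem 1, Sec. IV proves Theorems 2 and 3, and Sec. V treats the cases where phase separation fails. Section VI lists what remains open.

## II. Height functions and energy estimates

### A. Dimer coverings as height functions

We treat both lattices together, using the standard correspondence with six-vertex height functions [4,5]. On the square lattice, color the faces as a checkerboard, and call those of one color *cells* and the others *sites*. On the square-octagon lattice, the squares are cells, the octagons are sites, and the edges joining two squares are *legs*.

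Draw the sites as points $z=(x,y)\in\mathbb Z^2$ and the cells as the unit squares between them. Each vertex of a cell then lies on one side of its unit square. These axes are at $45^\circ$ to those in the figures of Ref. [1]. We write $\mathbf 1=(1,1)$ and use compass directions for corners.

In a covering, the vertices of a cell that are matched inside the cell are none, two adjacent ones, or all four. In the last case the cell is flippable. We call it *resonant*, and its two dimer orientations form a qubit. A cell thus has seven states.

A *height function* $g$ satisfies $g(x,y)\equiv x+y \pmod 2$ and changes by $\pm1$ along each bond of $\mathbb Z^2$. Mark one diagonal of each cell. On the square lattice this is the NW–SE diagonal. On the square-octagon lattice it is the diagonal joining sites of one fixed parity. A vertex is matched inside its cell exactly when the marked end of its side is the higher end. This rule identifies coverings with height functions, up to a constant, together with a qubit on each resonant cell.

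A cell is a *saddle* if $g$ is constant on both diagonals. It is resonant if it is a saddle whose marked diagonal is the higher one. The *block* of a face is the face itself for a cell, and the four surrounding cells for a site. Inspection of the seven states gives two facts.

- **(H1)** A flippable site is a local extremum of $g$, and flipping it changes $g$ there by $\pm2$. Conversely, a local extremum is flippable for at least $1/16$ of the qubit settings in its block.
- **(H2)** The function $u=(x+y-g)/2$ increases by $0$ or $1$ in each positive coordinate direction. Its mixed second difference on a cell is $\pm1$ for the two kinds of saddle and $0$ otherwise.

### B. Hamiltonian and domains

Let $F_f$ project onto the coverings in which the face $f$ is flippable, and let $X_f$ flip that face. On the span of the coverings, the Hamiltonian of Ref. [1] is

$$
H=\sum_f h_f,\qquad h_f=V_fF_f-J_fX_f,\qquad J_f\ge0. \tag{1}
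$$

Cells have couplings $(V_4,J_4)$ and sites have couplings $(V_8,J_8)$. On the square lattice both pairs equal $(V,J)$. Each $h_f$ acts only on the block of $f$, and translation by $\mathbf 1$ is a symmetry. For a region $B$, we write $H_B$ for the sum of the terms supported in $B$ and $|B|$ for its number of cells.

The *diamond* $D_n$ consists of the sites in $[0,n]^2$, with $g=|x-y|$ on the boundary. On the square lattice it is the Aztec diamond of order $n$. On the square-octagon lattice it is the fortress, and we allow either choice of marked parity. Let $H_n$ and $E_n$ be its Hamiltonian and ground energy.

On $D_n$ the function $u$ vanishes on the axes, with $u(x,n)=x$ and $u(n,y)=y$. *Line $j$* is the staircase separating $U_j=\{u\ge j\}$ from its complement. If $U_j$ has $m_j$ minimal elements, this line turns in $2m_j-1$ cells. By (H1) and (H2), a face can be flippable only if some line turns in its block.

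A region near the origin is *frozen* if $u=0$ on it. Its dimers then form the staggered pattern. The symmetry $g(x,y)\mapsto n-g(n-x,y)$ and its analogue in $y$ exchange the corners, possibly changing the marked parity. It therefore suffices to study the SW corner.

A *flat domain* is a square region, in any orientation, that has a covering with heights bounded independently of its size. The square domains of Ref. [1] are flat.

We will use a reference height function on $D_n$. Let $g_\flat$ be a height function taking two values $\tau,\tau+1$, with $|\tau-n/2|\le 2$. On the square-octagon lattice choose it so that every cell is resonant. Set

$$
g_0=\max\big\{|x-y|,\ \min(g_\flat,\ n-|x+y-n|)\big\}. \tag{2}
$$

Probabilities always refer to measuring the dimers in a ground state. The positive constants $c,C$ may depend on the couplings but not on the system size.

### C. Two operator estimates

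The first estimate bounds the cost of cutting a state along a fluctuating seam.

**Lemma 1.** *Partition a set of basis states into classes $\alpha$. Give each class a set $S_\alpha$ of terms, its seam, such that every Hermitian term $h_f$ outside $S_\alpha$ preserves the span of the class. Put $H^\alpha=\sum_{f\notin S_\alpha}h_f$. Then for $\psi=\sum_\alpha\psi_\alpha$,*

$$
\Big|\langle\psi,H\psi\rangle-\sum_\alpha\langle\psi_\alpha,H^\alpha\psi_\alpha\rangle\Big|
\le\sum_\alpha\|\psi_\alpha\|^2\sum_{f\in S_\alpha}\|h_f\| .
$$

*Proof.* Fix $f$, and let $\psi'$ be the sum of the $\psi_\alpha$ with $f\in S_\alpha$. The operator $h_f$ is Hermitian and preserves every other class, so it has no cross terms involving those classes. The remainder is $\langle\psi',h_f\psi'\rangle$, whose modulus is at most $\|h_f\|\|\psi'\|^2$. Sum over $f$. ∎

The second estimate is a discrete form of Agmon's decay argument [14].

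**Lemma 2.** *Let $H\psi=E\psi$ with $\|\psi\|=1$, and let $P_0\le\dots\le P_m$ be projectors. Suppose that for $j<m$,*

$$
P_jH(1-P_{j+1})=0,\qquad \|P_jH(1-P_j)\|\le b,\qquad P_j(H-E)P_j\ge\Delta P_j,
$$

*with $\Delta>0$. Then $\|P_0\psi\|\le(b/\Delta)^m$.*

*Proof.* The eigenvalue equation gives $P_j(H-E)P_j\psi=-P_jH(1-P_j)P_{j+1}\psi$. Pairing with $P_j\psi$ yields $\Delta\|P_j\psi\|\le b\|P_{j+1}\psi\|$. Iterate. ∎

## III. Phase separation beyond the RK point: Aztec diamond and fortress

In this section we assume

$$
V_4\le J_4,\qquad V_8<J_8. \tag{3}
$$

On the square lattice this is simply $V<J$.

**Theorem 1.** *Under (3) there are constants $a>0$ and $e_0<0$ such that the following hold for all large $n$ and every ground state.*

*(a) On $D_n$, all four corner squares of side $an$ are frozen with probability at least $1-n^{-an}$. The expected number of flippable faces is at least $an^2$.*

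*(b) On a flat domain of side $n$, every square subregion $B$ has $\langle H_B\rangle=e_0|B|+O(n^{3/2})$.*

A frozen region has zero energy. The diamond therefore contains macroscopic regions of a kind absent from the square, alongside a macroscopic amount of resonance.

Part (b) is proved in Appendix A. For part (a), the key quantity is the increment $\Delta_n=E_{n-1}-E_n$. We show that the corners freeze if $\Delta_n$ is of order $n$, and then that $\Delta_n$ always is of that order.

### A. Energy gained by resonance

If a set of coverings is closed under flipping $f$, its equal superposition satisfies

$$
\langle h_f\rangle=-(J_f-V_f)\langle F_f\rangle\le0. \tag{4}
$$

Let $D$ be a set of interior sites of a diamond, and let $\mathcal C$ be the set of cells with a corner in $D$. Let $b$ be the number of corners of these cells that lie outside $D$. Fix a covering, and let $\mathcal S$ be the set of coverings with the same heights outside $D$ and the same qubits outside $\mathcal C$.

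**Lemma 3.** *If $|\mathcal C|\le N$ and $\log|\mathcal S|\ge\eta N$ with $\eta>0$, the equal superposition of $\mathcal S$ satisfies*

$$
\sum_{f\in D\cup\mathcal C}\langle h_f\rangle\le-c(\eta)N+Cb .
$$

*Proof.* Record for each cell whether it is a non-saddle, a nonresonant saddle, or resonant with one of two qubit values. By (H2), these records determine the covering. Let $pN$ be the expected number of saddles in $\mathcal C$. Subadditivity and concavity of entropy give

$$
\eta\le-p\log p-(1-p)\log(1-p)+p\log3 .
$$

Hence $p$ is bounded below in terms of $\eta$.

Call a corner of a cell *pure* if the two sides meeting there both rise from it or both fall from it. A saddle has four pure corners, and any other cell has two. Around a site there are four pure corners if it is a local extremum, and at most two otherwise. Counting pure corners in both ways gives

$$
2|\mathcal C|+2\,\#\text{saddles}\le2|D|+2\,\#\text{extrema in }D+4b .
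$$

Since $|D|\le|\mathcal C|$, the expected number of extrema is at least $pN-2b$. Given the heights, the qubits are uniformly distributed. The claim follows from (H1), (3), and (4). ∎

The function $g_0$ has at least $cn^2$ local minima, and any subset of them can be raised by 2. Applying Lemma 3 to all interior sites gives

$$
E_n\le-cn^2 . \tag{5}
$$

Since $h_f\ge-CF_f$, this proves the second assertion of Theorem 1(a).

### B. Removing a line

Let $d=\min\{r:u(r,r)\ge1\}$ measure the size of the frozen corner. We regard $d$ as a diagonal operator.

**Lemma 4.** *There is a constant $C_1$ such that $H_n\ge E_{n-1}-C_1d$.*

*Proof.* Define classes by the set $Z=\{u=0\}$ and the states of all cells meeting $Z$. The seam consists of the faces in whose block line 1 turns. Every minimal element of $U_1$ has a coordinate at most $d$, and no two share a row or a column. Thus $m_1\le2d$, and the seam has at most $20d$ faces.

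Remove line 1 by setting

$$
u'(z)=\max\{u(z+\mathbf 1)-1,\ 0\},\qquad z\in[0,n-1]^2 .
$$

This is a height function on $D_{n-1}$. Cells that miss $Z$ are translated with their qubits, and any other resonant cell receives a fixed qubit value. On each class this defines an isometry $T_\alpha$.

Consider a face $f$ outside the seam. If its block misses $Z$, then $h_f$ preserves the class, and $T_\alpha$ carries it to the translated term of $H_{n-1}$.

If its block meets $Z$, then $Z$ occupies full rows or full columns of the block. When $f$ is a site, $u$ and $u'$ are then constant along the middle row or column, so $f$ is not an extremum. When $f$ is a cell, it is not a saddle. In both cases the term vanishes before and after the map.

Using $T_\alpha\psi_\alpha$ as a trial state for $H_{n-1}$ therefore gives

$$
\langle\psi_\alpha,H^\alpha\psi_\alpha\rangle\ge(E_{n-1}-Cd)\|\psi_\alpha\|^2 .
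$$

Lemma 1 completes the proof. ∎

The line has length $2n$, but its straight portions cost nothing to remove. This is why the bound involves $d$ and not $n$.

**Lemma 5.** *For each $\kappa>0$ there is $\kappa'>0$ such that, for large $n$, the inequality $\Delta_n\ge\kappa n$ implies $\mathbb P(d\le\kappa'n)\le n^{-\kappa'n}$.*

*Proof.* We may assume $\kappa<C_1$. Let $P_j$ project onto $u(j,j)\ge1$, that is, onto $d\le j$. Only the flip at $(j,j)$ fails to commute with $P_j$. Thus $P_jH_n(1-P_{j+1})=0$ and $\|P_jH_n(1-P_j)\|\le J_8$.

For $j\le r=\lfloor\kappa n/(2C_1)\rfloor$, Lemma 4 gives $P_j(H_n-E_n)P_j\ge\frac12\kappa nP_j$. Apply Lemma 2 to the projectors with $\lfloor r/2\rfloor\le j\le r$. It gives

$$
\mathbb P(d\le r/2)\le\big(2J_8/(\kappa n)\big)^r ,
$$

so we may take $\kappa'=\kappa/(5C_1)$. ∎

### C. Inserting lines

Equation (5) shows that $\Delta_n$ is large on average. Two constructions upgrade this to every $n$. The first inserts one line into a corner that is already frozen.

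**Lemma 6.** *For each $\kappa>0$ there is $\kappa''>0$ such that, for large $n$, the inequality $\Delta_n\ge\kappa n$ implies $\Delta_{n+1}\ge\kappa''(n+1)$.*

*Proof.* Put $r=\lfloor\kappa'n\rfloor$, and let $\psi$ be a ground state on $D_n$. By Lemma 5, the vector $(1-P_r)\psi$ has squared norm at least $1/2$. By the eigenvalue equation, its normalization $\psi'$ has energy at most $E_n+2J_8$.

Embed $\psi'$ in $D_{n+1}$ by setting $u'(z+\mathbf 1)=u(z)+1$, with $u'=0$ on the axes. Then $u'=1$ on $[1,r+1]^2$. Lower $u'$ to zero on a Young diagram $Y\subset\mathcal W=[1,r-1]^2$. Take the equal superposition over all $Y$ and all qubit values on the turns of the new line.

The faces whose blocks miss $\mathcal W$ contribute exactly the energy of $\psi'$. Indeed, the new faces along the axes are not flippable, and the old terms that we have replaced annihilated $\psi'$. Among the remaining faces, (4) applies to all cells and to all sites in $\mathcal W$. The only other sites that can be flippable are $(1,r)$ and $(r,1)$.

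Each removable box of $Y$ is a local maximum of the height. There are $\binom{r-1}{m}^2$ diagrams with $m$ removable boxes, and each has between $1$ and $2^{2m+1}$ qubit settings. The total number of diagrams is $\binom{2r-2}{r-1}$. For a sufficiently small $c$, the diagrams with $m\le cr$ thus have exponentially small total probability. By (H1) and (4), we obtain $E_{n+1}\le E_n+C-c'r$ for some $c'>0$. ∎

The second construction inserts several lines in the bulk. It pays for one cut and gains energy from every new line.

**Lemma 7.** *There is a fixed integer $k$ such that $E_{n+k}\le E_n-n$ for all large $n$.*

*Proof.* By (5), a ground state on $D_n$ has at least $cn^2$ flippable faces on average. Each has a turn in its block. Hence some $j$ satisfies $\langle m_j\rangle\ge2\eta n$, with $\eta>0$ independent of $n$. Since $m_j\le n$, the event $m_j\ge\eta n$ has probability at least $\eta$.

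Define classes by $U_j$ and the states of the cells crossed by line $j$. The seam consists of the $O(n)$ faces whose blocks contain a crossed cell. Extend each $U_i$ upward and to the right. For $14\le k\le n$, the sets

$$
U_1,\dots,U_j,\quad U_j+\mathbf 1,\dots,U_j+k\mathbf 1,\quad U_{j+1}+k\mathbf 1,\dots,U_n+k\mathbf 1
$$

are the level sets of a height function on $D_{n+k}$.

The part below line $j$ is unchanged, and the part above it is translated by $k\mathbf 1$. Both parts keep their qubits, and the other qubits are set in a fixed way. Every term outside the seam is carried to a term of $H_{n+k}$. The extension of the lower part beyond $[0,n]^2$ contains no flippable faces.

Between the two parts lies the strip $G=U_j\setminus(U_j+k\mathbf 1)$, whose heights depend only on the class. Let $D$ be the set of sites whose $\ell^\infty$ ball of radius 3 lies in $G\cap[0,n+k]^2$. Replace the state there by the equal superposition of Lemma 3. We may take $N=5kn$ and $b\le Cn$. Only $O(n)$ terms remain unaccounted for. The constants here do not depend on $k$.

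If $w$ is a minimal element of $U_j$ and $4\le i\le k-4$, then $w+i\mathbf 1$ lies in $D$ and is a local minimum of the height. These minima can be raised independently, so $|\mathcal S|\ge2^{(k-7)m_j}$.

When $m_j\ge\eta n$, Lemma 3 shows that the strip contributes at most $-ckn+Cn$, with $c$ independent of $k$. For the other classes, (4) shows that it contributes at most zero. Averaging these trial energies and using Lemma 1 gives

$$
E_{n+k}\le E_n+Cn-\eta ckn .
$$

Now fix $k$ large. ∎

*Proof of Theorem 1(a).* By Lemma 7, for every large $n$ there is $m\in(n-k,n]$ with $\Delta_m\ge m/(2k)$. At most $k$ applications of Lemma 6 give $\Delta_n\ge\kappa n$, with $\kappa>0$ independent of $n$.

Lemma 5 now applies. Since $u$ is monotone, $d>\kappa'n$ means that the whole corner square of side $\kappa'n$ is frozen. A union bound over the four corners finishes the proof. ∎

## IV. Stable phase separation on the square-octagon fortress

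### A. Hamiltonian

We now allow general perturbations. Regard each square as a seven-level system. A covering is a product of cell states in which neighboring cells agree on the leg between them and the outer legs have their prescribed values.

A Hermitian operator is *admissible* if it commutes with the projector for each of these conditions. The octagon terms in (1) are admissible. Consider

$$
H=H_0+W,\qquad H_0=\sum_{\text{cells }q}h_q,\qquad W=\sum_qW_q, \tag{6}
$$

where $\delta=J_4-V_4>0$. Each $W_q$ is admissible, acts on cells within $\ell^\infty$ distance $R\ge1$ of $q$, and has norm at most $\lambda$. We impose no condition on the signs of its matrix elements.

Position in the fortress is measured by

$$
t=\frac{|x-n/2|+|y-n/2|}{n/2},
$$

evaluated at the center for a cell. For a box $B$ of cells, let $E_B^\flat$ be the ground energy of $H_B$ when all legs leaving $B$ are empty.

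**Theorem 2.** *There are constants $c_R,C_R>0$, depending only on $R$, with the following property. If $0<\epsilon<1$ and $\lambda\le c_R\epsilon^2\delta$, then for large $n$ every ground state on the fortress satisfies:*

*(a) All four triangles $t\ge1+\epsilon$ are frozen with probability at least $1-n^{-cn}$.*

*(b) Every cell with $t\le1-\epsilon$ is resonant with probability at least $1-C_R\lambda/(\epsilon^2\delta)$.*

*(c) If an $L\times L$ box $B$ and its neighboring cells lie in $t\le1-\epsilon$, then $\langle H_B\rangle\le E_B^\flat+CL$.*

*On a square domain made of complete cells with all outer legs empty, (b) and (c) hold throughout.*

### B. Contours

Put $v=(g-g_0)/2$. This is an integer-valued function that vanishes on the boundary. A half-integer level *crosses* a bond if it lies between the values of $v$ at the two ends. A *contour* $\Sigma$ is a maximal set of cells connected through bonds crossed by one level.

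To *erase* $\Sigma$, set the increments of $v$ on those crossed bonds to zero. On each cell of $\Sigma$, up to a constant, this subtracts 1 from the values above the level. No other cell changes its state. Each new increment of $g$ is either the old increment or that of $g_0$. The result is therefore a height function with the same boundary values.

**Lemma 8.** *Suppose $\Sigma$ contains a cell with $|t-1|\ge\epsilon$. For large $n$, erasing $\Sigma$ increases the number of resonant cells by $\Gamma\ge\epsilon^2|\Sigma|/300$.*

*Proof.* We first describe $g_0$. If a corner of a cell has $g_0\ge\tau+2$, then parity gives $g_0=|x-y|$ on the whole cell. If a corner has $g_0\le\tau-1$, then $g_0=n-|x+y-n|$ on the whole cell. Otherwise $g_0=g_\flat$ on the cell. Thus $g_0$ is resonant in a central region with $t\le1+C/n$, and linear on four triangles with $t\ge1-C/n$.

On a central cell, $v$ takes at most two values. Erasing turns a crossed central cell from nonresonant to resonant.

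On each triangle, $v$ is monotone in both coordinates, so one level crosses at most $2n$ of its cells. Each of these loses at most one resonance. Hence $\Gamma\ge|\Sigma|-16n$, which proves the claim when $|\Sigma|\ge32n$.

For shorter contours, define

$$
a_q=\tfrac12(g_{\rm NE}-g_{\rm SW}),\qquad b_q=\tfrac12(g_{\rm SE}-g_{\rm NW}).
$$

Both vanish on a saddle. On any other cell, one is $\pm1$ and the other is zero. At the cell center put $\zeta=2(n-x-y)/n$ and $\xi=2(x-y)/n$. Then $t=\max(|\zeta|,|\xi|)$ and $|\zeta|+|\xi|\le2$.

In the sum $\sum_q(\zeta a_q+\xi b_q)$, each interior height has coefficient $\frac12(4/n-4/n)=0$. The sum is therefore fixed by the boundary values. Consequently $\Gamma$ equals the total decrease of

$$
r_q=\mathbb 1[q\text{ is not resonant}]-\zeta a_q-\xi b_q .
$$

On a crossed central cell, $r_q$ falls from at least $1-t$ to zero.

On the SW triangle, the reference state has $a_q=1$, and we have $\zeta\ge1-C/n$ and $|\xi|\le2-\zeta$. There are two cases.

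- If $v$ takes two values on the cell, then $r_q$ falls from at least $\min(0,1-|\xi|)\ge-C/n$ to $1-\zeta$.
- If $v$ takes three values, then $a_q=-1$ and the cell becomes a saddle. Thus $r_q$ falls from $1+\zeta$ to at most 1.

The other triangles are analogous. In every case the decrease is at least $|t-1|-C/n$.

Between adjacent cells $t$ changes by at most $2/n$. Since $\Sigma$ is connected, at least $\min(|\Sigma|,\epsilon n/4)$ of its cells have $|t-1|\ge\epsilon/2$. For $|\Sigma|\le32n$ we conclude that

$$
\Gamma\ge\frac{\epsilon^2}{256}|\Sigma|-\frac Cn|\Sigma| . \qquad ∎
$$

### C. Proof of Theorem 2

Use the eigenbasis of $X_q$ for each qubit. In this basis $H_0$ is diagonal. A nonresonant cell has energy zero, and a resonant cell has energy at least $-\delta$, with equality in the state $|+\rangle$. Let $E$ be the ground energy.

*Part (b).* For a central cell $q$, let $\Sigma(q)$ be the unique contour through $q$, or the empty set if $q$ is resonant. Define classes by this contour and the states of the cells in $\Sigma(q)\cup\{q\}$. A term that avoids these cells cannot change their heights, so it preserves the class. The seam has at most $C_R(|\Sigma(q)|+1)$ terms of $W$.

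Erase the contour, and put all its resonant cells in the state $|+\rangle$. This is an isometry on each class. It preserves the terms of $W$ outside the seam, and it lowers $H_0$ by at least $\delta\Gamma$. The resulting state has energy at least $E$. Lemma 1 applied to $W$, together with Lemma 8, gives

$$
H-E\ \ge\ \delta\Gamma-C_R\lambda\big(|\Sigma(q)|+1\big)\ \ge\ \frac{\delta\epsilon^2}{600}|\Sigma(q)|-C_R\lambda \tag{7}
$$

when $c_R$ is small. In a ground state this implies

$$
\langle|\Sigma(q)|\rangle\le\frac{C_R\lambda}{\epsilon^2\delta}, \tag{8}
$$

which proves (b).

*Part (a).* Let $z$ lie in the SW triangle $t\ge1+\epsilon$. Put $z_j=z+j(2R+2)\mathbf 1$ for $0\le j\le\epsilon n/(16R+16)$. These sites have $t\ge1+\epsilon/2$. Let $P_j$ project onto $u(z_j)\ge1$.

The projectors are nested. No term changes the height at both $z_j$ and $z_{j+1}$, so $P_jH(1-P_{j+1})=0$. Only the terms near $z_j$ fail to commute with $P_j$, so $\|P_jH(1-P_j)\|\le C_R\lambda$.

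On the range of $P_j$, line 1 crosses the diagonal between $z_j$ and the axes in a unique cell. In this triangle $v=-u$. The contour of level $-1/2$ through that cell therefore follows line 1 for at least $\epsilon n/8$ cells.

Define classes by this contour and its cell states. Terms that avoid the contour leave the crossing in place, so they preserve the class. Repeating the derivation of (7) with $\epsilon/2$, and decreasing $c_R$ if necessary, gives $P_j(H-E)P_j\ge cnP_j$. Lemma 2 now yields $\mathbb P(u(z)\ge1)\le(C/n)^{c'n}$. A union bound over $z$ and the four corners proves (a).

*Part (c).* Let $\Sigma^*$ be the union of the contours through the ring of cells surrounding $B$. By (8), $\langle|\Sigma^*|\rangle\le CL$. Define classes by these contours and the states on the ring and on $\Sigma^*$.

Erase all these contours. The erasures are compatible, because each bond is crossed by at most one level. The ring is now resonant, so all legs leaving $B$ are empty. We can therefore replace the state inside $B$ by a state of energy $E_B^\flat$.

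Let $H_{\rm out}$ be the sum of the terms that avoid $B$. By Lemma 1, the operation changes its mean value by at most $C(L+\langle|\Sigma^*|\rangle)$. Thus

$$
E\le E_B^\flat+\langle H_{\rm out}\rangle+CL .
$$

Since $E=\langle H_B\rangle+\langle H_{\rm out}\rangle+O(L)$, part (c) follows.

On a square domain with empty outer legs, take $g_0=g_\flat$ everywhere. Then $\Gamma=|\Sigma|$, and the proofs of (b) and (c) apply unchanged. ∎

### D. Nature of the phase

Fix $\epsilon$ and $R$. Let $Z_q=\pm1$ distinguish the two dimer orientations of a resonant square, with $Z_q=0$ on the other five states. We consider two solvable Hamiltonians:

$$
H^{\rm P}=H_0\quad(J_4>0),
$$

$$
H^{\rm Z}=H_0-K\sum_{\text{octagons}}X_{\rm SW}Z_{\rm SE}X_{\rm NE}Z_{\rm NW}\quad\big(J_4=0,\ \ 0<K\le\tfrac12c_R\epsilon^2\delta\big).
$$

The subscripts label the four squares around an octagon. The bulk ground state of $H^{\rm P}$ is the plaquette state $\bigotimes_q|+\rangle$. In the ground states of $H^{\rm Z}$ on a torus, all squares are resonant and their qubits realize Wen's plaquette model [15]. On even tori this model is the toric code, up to on-site unitaries.

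**Theorem 3.** *Let $H=H^{(0)}+W'$, where $H^{(0)}$ is $H^{\rm P}$ or $H^{\rm Z}$. Let $W'$ be any sufficiently weak translation-invariant admissible interaction of range $R$. Then Theorem 2 applies, and there is an infinite-volume state $\omega$ with the following properties.*

*(a) The state $\omega$ is the limit of uniformly gapped ground spaces on tori. It is obtained from the ground state of $H^{(0)}$ by a quasi-local automorphism.*

*(b) For every local observable $A$, with translates $A_q$, and every box $B$ as in Theorem 2(c), in the fortress or in the square domain,*

$$
\Big|\frac1{L^2}\sum_{q\in B}\langle A_q\rangle-\omega(A)\Big|\le\frac{C_A}{\sqrt L}. \tag{9}
$$

The first choice includes the Hamiltonian (1) whenever $J_4>0$, $V_4<J_4$, and the octagon couplings are small. The second gives a $\mathbb Z_2$ spin liquid that fills the square domain but coexists with four frozen corners on the fortress.

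We use two published results.

- **Gap stability [16].** Consider a frustration-free sum of commuting finite-range terms, each with a gap, that satisfies conditions TQO-1 and TQO-2 of Ref. [16]. Under any sufficiently weak perturbation with exponentially decaying local terms, its lowest band on large tori stays separated by a constant gap and has vanishing width. Product states and the toric code satisfy these conditions.
- **Spectral flow [17].** Along a smooth path of finite-range Hamiltonians with such a gap, the band projectors are related by a quasi-local unitary flow. The flow converges to an automorphism in infinite volume. Local expectation values in the band-averaged state are Lipschitz along the path, uniformly in the volume.

*Proof.* View $H$ as an operator on the unconstrained tensor product of the seven-level cells. Both choices of $H^{(0)}$ satisfy the hypotheses of gap stability there, since their on-site terms force every cell to be resonant. The two quoted results give a state $\omega$ satisfying (a).

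We may take $A$ Hermitian. Let $e(s)$ be the unconstrained ground energy per cell of $H+s\sum_qA_q$. By the usual subadditivity argument, the ground energy on a box or torus of side $L$ is $e(s)L^2+O(L)$, uniformly for $|s|\le1$.

Gap stability persists for small $s$. The derivative of the mean band energy per cell is the band average of $A$, which is Lipschitz in $s$. Hence

$$
e(s)=e(0)+s\,\omega(A)+O(s^2). \tag{10}
$$

We next claim that $E_B^\flat\le e(0)L^2+CL$. Place $B$ in an even torus of side $L+O(1)$, and switch on only those terms of $W'$ that are supported in $B$. Every matching constraint, and the occupation of every leg leaving $B$, is conserved along this path.

The lowest band stays isolated, so its projector is continuous. Its states therefore keep their initial quantum numbers: all constraints hold, and all legs leaving $B$ are empty. Restricting a ground state to $B$ proves the claim.

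Theorem 2(c) now gives $\langle H_B\rangle\le e(0)L^2+CL$ in the fortress or the square domain. On the other hand, every state satisfies

$$
\langle H_B\rangle+s\sum_{q\in B}\langle A_q\rangle\ge e(s)L^2-C_AL .
$$

Subtract these inequalities, use (10), and choose $s=\pm L^{-1/2}$. This proves (9) for large $L$. Enlarging $C_A$ covers the remaining values. ∎

## V. Where phase separation fails

Reference [1] obtains (1) from a spin Hamiltonian by adding $U$ times a sum of nonnegative local penalties that vanish on dimer coverings. At the RK point a finite $U$ leaves the exact ground state intact. Away from it, the order of the limits $U\to\infty$ and $n\to\infty$ matters.

For even $L$, let $Q_L=\{0\le x\pm y\le L\}$. This tile has area $L^2/2$.

**Proposition 4.**

*(a) If $V_f>J_f$ for every face, each ground state on $D_n$ has only $O(n)$ flippable faces on average.*

*(b) Assume (3), and impose the constraint with a finite penalty $U$. In any ground state on any domain, every lattice translate $Q$ of $Q_L$ inside the domain satisfies*

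$$
\langle H_Q\rangle\le\tfrac12e_0L^2+C(1+U)L .
$$

*Proof.* Part (a) is the argument of Rokhsar and Kivelson [2]. We have $H_n\ge\min_f(V_f-J_f)\sum_fF_f$. The height function $n-|x+y-n|$ has flippable faces only along one diagonal, so $E_n\le Cn$.

For (b), replace the state of the spins in $Q$ by a lowest-energy dimer state of $H_Q$. By Appendix A, its energy is at most $\frac12e_0L^2+CL$. The penalties inside $Q$ drop to zero, and the terms crossing its boundary change by at most $C(1+U)L$. The total energy cannot decrease, which gives the bound. ∎

Part (a) shows that the central phase of the RK fortress does not survive perturbations in every direction, despite its exponentially decaying correlations.

In part (b), the right side is negative and of order $L^2$ once $L\gg1+U$, whereas a frozen tile has zero energy. Macroscopic frozen corners are therefore absent whenever $U=o(n)$. The hard constraint in Theorem 1 cannot be replaced by a fixed penalty.

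## VI. Discussion

We have shown that the shape dependence found in Ref. [1] occupies extended regions of the phase diagram of quantum dimer models. Frozen corners occur throughout $V<J$. When flippable squares are strongly favored, they coexist stably with a gapped central phase, which may be topologically ordered. Several questions remain.

1. Theorem 1 reaches arbitrarily close to the RK point, but it does not identify the central phase there. Theorems 2 and 3 require the octagon couplings to be small compared with $J_4-V_4$.
2. Our lower bound on the corner size tends to zero as $V\to J$. We have not determined the arctic curve at general couplings, or whether it approaches the classical curve.
3. Theorem 2 leaves a layer of relative width $O(\sqrt{\lambda/\delta})$ undescribed. Tilted commensurate phases of the kind proposed in Ref. [11] are natural candidates for it.
4. Proposition 4 shows that a penalty $U=o(n)$ is too weak. It would be useful to know whether $U$ proportional to $n$ restores the frozen corners.

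## Appendix A: Energy density on flat domains

Here we prove Theorem 1(b). Let $\mu_L$ be the lowest energy of $H_{Q_L}$ over all boundary heights, and put $e_L=2\mu_L/L^2$.

*Lower bound.* Tile the plane by translates of $Q_L$, using the vectors $\frac L2(1,\pm1)$, which are symmetries of both models. Each complete tile has energy at least $\mu_L$ in any state. For a region $B$ of diameter $O(n)$ bounded by a fixed number of straight segments, this gives

$$
\langle H_B\rangle\ge e_L|B|-C(n^2/L+nL). \tag{A1}
$$

*Upper bound.* The operator $H_{Q_L}$ conserves the heights on the cells cut by the boundary of the tile. Choose a ground state in which these heights are definite.

Reflection in any side of $Q_L$ preserves the parity of sites and the marked diagonals, so it is a symmetry of the Hamiltonian. It also fixes the heights on that side. Reflected copies of the chosen state therefore fit together across the plane. Reflecting one configuration in its support gives a periodic height function $g_2$, which we normalize so that $|g_2|\le CL$.

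Let $\Lambda$ be a flat domain of side $n$, with a bounded height function $g_1$. Let $g^+$ and $g^-$ be the largest and smallest height functions that agree with $g_1$ within distance 3 of the boundary. They satisfy $\pm g^\pm(z)\ge\operatorname{dist}(z,\partial\Lambda)-C$.

The height function $\max\{g^-,\min(g^+,g_2)\}$ has the correct boundary values. It equals $g_2$ at distances greater than $CL$ from the boundary. Inserting the reflected ground states in the tiles there gives

$$
E_\Lambda\le e_L|\Lambda|+C(n^2/L+nL). \tag{A2}
$$

*Conclusion.* Letting $n\to\infty$ and then $L\to\infty$ in (A1) and (A2) shows that $E_\Lambda/|\Lambda|$ has a limit $e_0$, with $|e_L-e_0|\le C/L$.

Now choose $L$ of order $\sqrt n$. Apply (A1) to a square subregion $B$ and to its complement in $\Lambda$, and compare their sum with (A2). This yields $\langle H_B\rangle=e_0|B|+O(n^{3/2})$.

Finally, (A1) applied to $D_n$, together with (5), shows that $e_0<0$. ∎

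## References

[1] J. Shah, L. Shou, J. Shuler, and V. Galitski, *Breakdown of the thermodynamic limit in quantum spin and dimer models*, arXiv:2506.15769.

[2] D. S. Rokhsar and S. A. Kivelson, Phys. Rev. Lett. **61**, 2376 (1988).

[3] W. Jockusch, J. Propp, and P. Shor, *Random domino tilings and the arctic circle theorem*, arXiv:math/9801068.

[4] N. Elkies, G. Kuperberg, M. Larsen, and J. Propp, J. Algebraic Combin. **1**, 111 and 219 (1992).

[5] J. Propp, Theor. Comput. Sci. **303**, 267 (2003).

[6] L. Shou, J. Shah, M. Lerner-Brecher, A. Aggarwal, A. Borodin, and V. Galitski, *Exactly solvable topological phase transition in a quantum dimer model*, arXiv:2601.15377.

[7] Y. Xu, *Spectral gap, stability, and $\mathbb Z_2$ topological order for isotropic and anisotropic triangular-lattice quantum dimer models*, arXiv:2612.02204.

[8] A. Aggarwal, *Arctic boundaries of the ice model on three-bundle domains*, arXiv:1812.03847.

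[9] A. Bufetov, *Limit shape for domain-wall six-vertex model*, arXiv:2609.20576.

[10] A. Giuliani, V. Mastropietro, B. Renzi, and F. Toninelli, *Rough-to-frozen transition in non-integrable dimer models*, arXiv:2611.05516.

[11] E. Fradkin, D. A. Huse, R. Moessner, V. Oganesyan, and S. L. Sondhi, Phys. Rev. B **69**, 224415 (2004); A. Vishwanath, L. Balents, and T. Senthil, Phys. Rev. B **69**, 224416 (2004).

[12] F. Colomo and A. Sportiello, J. Stat. Phys. **164**, 1488 (2016).

[13] V. Korepin and P. Zinn-Justin, J. Phys. A **33**, 7053 (2000); P. Zinn-Justin, Phys. Rev. E **62**, 3411 (2000).

[14] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[15] X.-G. Wen, Phys. Rev. Lett. **90**, 016803 (2003).

[16] S. Bravyi, M. B. Hastings, and S. Michalakis, J. Math. Phys. **51**, 093512 (2010), Theorem 1 and Sec. 2.

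[17] S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. **309**, 835 (2012); B. Nachtergaele, R. Sims, and A. Young, *Quasi-locality bounds for quantum lattice systems. Part II*, arXiv:2010.15337.
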